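\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sph}{\mathfrak{sph}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf Global cohomology of the $Sp(2M)$ invariant\\
higher-spin BRST operator}
\end{center}

\begin{abstract}
We compute the cohomology of the nonstandard BRST operator $\QQ$ of Gelfond and
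Vasiliev, which encodes the $Sp(2M)$ invariant higher-spin equations. The result
holds for all $M\geq2$, in all ghost numbers, and on all smooth functions, with
no growth conditions. On the group $SpH(2M|\R)$ itself the cohomology vanishes.
On its metaplectic cover, at the physical central charge, it is
$(\Sch\oplus\Sigma)\otimes H^*(S^{M-1}\times U(M-1))$, where $\Sch$ is the
Schwartz space and $\Sigma$ is a space of entire functions carrying the opposite
frequency. All other covers and nonzero central charges are treated as well.
Every global solution is given by an explicit twistor integral. We also find the
cohomology of the sheaf of massless fields on compactified space-time. We show
that every smooth function of the twistor variables is the initial value of a
global solution, which is never unique. Finally, the rank $r$ operator is acyclic
on $SpH_r(2M|\R)$ exactly when $r$ is odd and $r<M$.
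\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

According to a proposal of Fronsdal \cite{F} (see also \cite{BLS}), the tower of
$4d$ massless fields of all spins is the case $M=4$ of an $Sp(2M)$ invariant
system on the Lagrangian Grassmannian $Sp(2M|\R)/P$. On the big cell, whose
points are symmetric $M\times M$ matrices $X^{AB}$, the system obeys the unfolded
equation \cite{V1}
\be\label{unf}
\Big(\frac{\p}{\p X^{AB}}+\frac{1}{2\nu}\frac{\p^2}{\p Y^A\p Y^B}\Big)C(Y|X)=0\,.
\ee
Here $\nu$ is a nonzero complex number. Its physical value is $\nu=-i\hbar$
with $\hbar>0$.

Gelfond and Vasiliev \cite{GV1} gave (\ref{unf}) a coordinate-free form. They
worked on the semidirect product $SpH(2M)$ of $Sp(2M)$ with the Heisenberg group
$H_M$. From its Lie vector fields they built a second-order operator $\QQ$ such
that $\QQ f=0$ reduces to (\ref{unf}) on the big cell. Their main result is that
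$\QQ^2=0$, and likewise $\QQ_r^2=0$ for the rank $r$ version with $r$ Heisenberg
groups. The purpose of $\QQ$ is to describe the system globally, and what it
describes is its cohomology. In this paper we strengthen the inclusion
$\mathop{\rm im}\QQ\subset\ker\QQ$ to a complete determination of
$\ker\QQ/\mathop{\rm im}\QQ$.

Later work has clarified the local and algebraic side of the problem. In
\cite{GV2}, $\QQ$ was related to the oscillator realization of $\spp(2M)$ and to
the unfolded covariant derivative. The $\sigma_-$ cohomology, which lists the
local fields, equations and identities, was found in all degrees and ranks in
\cite{GV3}. An algebraic theory of connections of the type (\ref{unf}), including
the super case, is developed in \cite{FKP}.

The closest global results concern ghost number zero. Hunziker, Sepanski and
Stanke \cite{HSS}, extending \cite{SS}, exhibited a copy of the oscillator
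representation of the metaplectic group among the solutions of (\ref{unf}).
Oscillator representations of both frequencies are known to occur in sections of
line bundles on the Lagrangian Grassmannian \cite{KV,KR}. As far as we know,
neither the full space of smooth solutions of $\QQ f=0$ for $M\geq 2$ nor the
higher cohomology of $\QQ$ has been determined.

There is a natural guess. If the dependence on $Y$ is restricted to the Schwartz
space $\Sch$, the unfolded connection is pure gauge on the metaplectic cover of
$SpH(2M|\R)$, and its cohomology is $\Sch\otimes H^*(U(M))$. Without this
restriction both factors are different. For $\nu=-i\hbar$ we obtain
\be\label{intro}
H^*(\QQ)=(\Sch\oplus\Sigma)\otimes H^*\big(S^{M-1}\times U(M-1)\big)\,.
\ee
The space $\Sigma$ describes solutions of the opposite frequency. The class of
degree $2M-1$ of $U(M)$ is replaced by a class of degree $M-1$. The cover is
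indispensable: on $SpH(2M|\R)$, where $\QQ$ was originally defined, the
cohomology is zero, and in particular $\QQ f=0$ forces $f=0$.

Section \ref{prel} fixes the groups, modules and analytic tools. The main result
is stated in Section \ref{main}. Section \ref{unfold} replaces $\QQ$ by a flat
connection. Its cohomology is computed along the metaplectic group in Section
\ref{meta} and along the Heisenberg group in Section \ref{heis}. Section
\ref{covers} treats higher rank and the remaining covers, which completes the
proof. Sheaf cohomology and initial data are the subject of Section \ref{twist}.

\section{Homogeneous manifolds and oscillator modules}\label{prel}

\subsection{Groups}

We use the conventions of \cite{GV1} for $\sph=\spp\ltimes\mathfrak h_M$. The
algebra $\spp=\spp(2M|\R)$ is spanned by $J^A{}_B$, $J^{AB}$, $J_{AB}$, and
$\mathfrak h_M$ by $J^A$, $J_A$ and the central element $J$. The nonzero brackets
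involving $\mathfrak h_M$, which determine the others, are
\begin{gather}
[J^A{}_B,J^C]=\delta^C_BJ^A,\qquad [J^A{}_B,J_C]=-\delta^A_CJ_B,\qquad
[J_A,J^B]=\delta_A^BJ,\nonumber\\
[J_{AB},J^C]=\delta_A^CJ_B+\delta_B^CJ_A,\qquad
[J^{AB},J_C]=-\delta^A_CJ^B-\delta^B_CJ^A .
\end{gather}
On functions, these letters denote the generators of right translations. Left
translations are $(L_gf)(x)=f(g^{-1}x)$, with generators $L_\eta$, $\eta\in\sph$.

Let $G_k$ be the connected $k$-fold cover of $Sp(2M|\R)$, where
$k=1,2,\dots,\infty$, and let $\GG_k=G_k\ltimes H_M$. Thus $\GG_1=SpH(2M|\R)$.
We write $G=G_2$ for the metaplectic group and $\GG=\GG_2$. The maximal compact
subgroup $K\subset G$ is a double cover of $U(M)$. Its complexified Lie algebra
is $\gl_M$, with matrix units
\be
e_{AB}=\frac1{2i}\big(J_{AB}+J^{AB}\big)+\frac12\big(J^A{}_B-J^B{}_A\big)\,.
\ee

Let $P_0\subset G$ be the connected subgroup generated by $J^{AB}$ and $J^A{}_B$.
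Let $B_0\subset P_0$ be generated by $J^{AB}$ and those $J^A{}_B$ with $A\leq B$.
Then $K\cap P_0=SO(M)$. By the Iwasawa decomposition, $B_0$ is diffeomorphic to a
vector space and $K\times B_0\to G$ is a diffeomorphism. Let $H^-\subset H_M$ be
generated by $J^A$ and $J$. Compactified space-time and the correspondence space
are
\be\label{MC}
\mathbf M=G/P_0=K/SO(M)\,,\qquad \mathbf C=\GG/P_0H^-\,.
\ee
The manifold $\mathbf M$ is a fourfold cover of the Lagrangian Grassmannian.

\subsection{Oscillator modules}

We call an $\sph$-module an \emph{oscillator module} if in it
\be\label{osc}
J=-\nu,\quad J_{AB}=-\frac{J_AJ_B}{\nu},\quad J^{AB}=-\frac{J^AJ^B}{\nu},\quad
J^A{}_B=-\frac{J^AJ_B+J_BJ^A}{2\nu}\,.
\ee
Fix numbers $\zeta_\pm$ with
\be
\zeta_\pm^2=\pm i\nu\,.
\ee
In any oscillator module the operators
\be
a_A=\frac{J_A-iJ^A}{\sqrt2\,i\zeta_+}\,,\qquad
a^\dagger_A=\frac{J_A+iJ^A}{\sqrt2\,i\zeta_+}
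\ee
satisfy $[a_A,a^\dagger_B]=\delta_{AB}$ and
$e_{AB}=a^\dagger_Aa_B+\frac12\delta_{AB}$.

We need three such modules. The first consists of formal power series,
\be
V=\CC[[y^1,\dots,y^M]]\,,\qquad \rho(J_A)=-\p_A\,,\qquad \rho(J^A)=\nu y^A\,,
\ee
where $\p_A=\p/\p y^A$. It is a Fr\'echet space in the product topology. The
other two, $\Sch_+$ and $\Sch_-$, are copies of the Schwartz space
$\Sch(\R^M)$ of functions $\phi(\xi)$, with
\be\label{Spm}
J_A=i\zeta_\pm\xi_A\,,\qquad J^A=\mp\zeta_\pm\frac{\p}{\p\xi_A}\,.
\ee
Here $J_{AB}=\pm i\xi_A\xi_B$ and $J^{AB}=\mp i\,\p^2/\p\xi_A\p\xi_B$ for every
$\nu$. Hence $\spp$ integrates on $\Sch_\pm$ to the two conjugate metaplectic
representations $\pi_\pm$ of $G$ \cite{Fol}.

The Gaussian $e^{-\xi^2/2}$ is annihilated by the $a_A$ in $\Sch_+$ and by the
$a_A^\dagger$ in $\Sch_-$. It generates the Fock module $F_\pm$, which is the
space of $K$-finite vectors of $\Sch_\pm$. The group $K$ acts on the Gaussian by
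the character $\chi^{\pm1}$, where $d\chi(e_{AB})=\frac12\delta_{AB}$.

Let $\Sigma$ be the Fr\'echet space of entire functions on $\CC^M$ such that
\be
\sup_{|\Im z|\leq n}e^{n|\Re z|}\,|\phi(z)|<\infty\qquad\mbox{for all }n\,.
\ee
These are the test functions of Fourier ultra-hyperfunctions \cite{PM}. Shifting
contours shows that the Fourier transform preserves $\Sigma$. We define
submodules $\TT_\pm\subset\Sch_\pm$, each with its own topology, by
\be\label{T}
\TT_\pm=\begin{cases}\Sch(\R^M)&\mbox{if }\zeta_\pm\in\R\,,\\
\Sigma&\mbox{if }\zeta_\pm\notin\R\,.\end{cases}
\ee
On $\TT_\pm$ the operators (\ref{Spm}) exponentiate to multiplications and
shifts. This gives an action of $H_M$, also denoted by $\pi_\pm$. For
$\nu=-i\hbar$ one has $\zeta_\pm^2=\pm\hbar$, so $\TT_+=\Sch$ and $\TT_-=\Sigma$.

\subsection{Analytic tools}\label{tools}

We use three standard facts.

(I) \emph{The Casselman--Wallach theorem} \cite{Cas}, \cite[Ch.~11]{Wal}. Call a
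representation of $G$ a CW module if it is a smooth Fr\'echet representation of
moderate growth whose $K$-finite vectors form an $(\spp,K)$-module of finite
length. Examples are $\Sch_\pm$ and the representations smoothly induced from
finite-dimensional modules of $B_0$ or $P_0$. A continuous $G$-map between CW
modules has closed image, and its kernel and cokernel are CW modules. Every
morphism between the $K$-finite parts extends uniquely to a continuous $G$-map.

(II) The completed tensor product with a nuclear Fr\'echet space, such as
$C^\infty(\R^n)$, preserves exact sequences of Fr\'echet spaces \cite{Gro}. Hence
a tensor product of finite complexes of nuclear Fr\'echet spaces, each exact in
positive degrees, is exact in positive degrees.

(III) In a smooth Fr\'echet representation of a compact group, the isotypic
components of a vector decrease rapidly. Hence any polynomially bounded function
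of the highest weight defines a continuous operator.

\section{Cohomology of the nonstandard BRST operator}\label{main}

The constraints of \cite{GV1} are
\be\label{P}
P_\alpha:\qquad J^A{}_B+\tfrac12\delta^A_B\,,\quad J^{AB},\quad
J_{AB}-\nu^{-1}J_AJ_B\,,\quad J^A,\quad J-\nu\,.
\ee
Each has a ghost $c^\alpha$ and an antighost $b_\alpha=\p/\p c^\alpha$. Write
$\mathbf c,\mathbf b$ for those of the first three families and $c,b$ for those
of the last two. The operator of \cite[Sec.~4]{GV1} is $\QQ=c^\alpha P_\alpha+\dots$,
where the omitted terms have constant coefficients and the shapes
\be\label{shapes}
\mathbf{ccb}\,,\quad \mathbf c\,cb\,,\quad \mathbf{cc}\,b\,,\quad
\mathbf c\,cb\,J_A\,,\quad \mathbf{cc}\,b\,J_A\,,\quad \mathbf{cc}\,cbb\,,\quad
\mathbf{ccc}\,bb\,.
\ee
From \cite{GV1} we use only this form and the identity $\QQ^2=0$. The values of
the coefficients will not matter.

Let $H^p(\QQ,\GG_k)$ be the cohomology of $\QQ$ in ghost number $p$, on
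polynomials in the $c^\alpha$ with arbitrary complex coefficients in
$C^\infty(\GG_k)$. Our main result is the following.

\medskip\noindent
\emph{Let $M\geq2$ and $\nu\neq0$. Then $\QQ$ has closed image, and there is an
isomorphism of Fr\'echet spaces, commuting with the left action of $\sph$,}
\be\label{res}
H^p(\QQ,\GG_k)\cong(\TT_+\oplus\TT_-)\otimes\CC^{\beta_p}\,,
\ee
\emph{where}
\be\label{betti}
\sum_p\beta_pt^p=\begin{cases}
0\,,& k\ \mbox{odd},\\[2pt]
(1+t^{M-1})\prod_{j=1}^{M-1}(1+t^{2j-1})\,,& k\ \mbox{even},\\[4pt]
(1+t^{M-1})\prod_{j=2}^{M-1}(1+t^{2j-1})\,,& k=\infty\,.
\end{cases}
\ee
\emph{For $k$ even or infinite, every ghost-independent smooth solution of
$\QQ f=0$ is pulled back from $\GG$, where it equals}
\be\label{pen}
f(hg)=\sum_\pm\int d^M\xi\;\big(\pi_\pm(g^{-1})\,\pi_\pm(h^{-1})\,\phi_\pm\big)(\xi)\,,
\qquad h\in H_M,\quad g\in G,
\ee
\emph{for a unique pair $\phi_\pm\in\TT_\pm$. Every such pair gives a solution.}
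\medskip

For $k=2$ and $\nu=-i\hbar$ this is (\ref{intro}). For $4d$ massless fields, that
is for $M=4$, the polynomial for even $k$ is $(1+t)(1+t^3)^2(1+t^5)$.

On the big cell, set $C(Y|X)=f\big(\exp(-\frac12X^{AB}J_{AB}-Y^AJ_A)\big)$. The
third constraint in (\ref{P}) then becomes (\ref{unf}). Thus a smooth solution of
(\ref{unf}) extends to a solution on $\GG$ if and only if
\be\label{cell}
C(Y|X)=\sum_\pm\int d^M\xi\;\phi_\pm(\xi)\,
\exp\Big(\pm\frac i2X^{AB}\xi_A\xi_B+i\zeta_\pm Y^A\xi_A\Big),\qquad
\phi_\pm\in\TT_\pm\,.
\ee
Plane-wave expansions of this kind go back to \cite{V2}. The new points in degree
zero are that they exhaust the global solutions, and that the amplitudes range
exactly over (\ref{T}).

\section{BRST operator and unfolded complex}\label{unfold}

The relation between $\QQ$ and unfolding was found in \cite{GV2}. We need a
version that holds for smooth functions in every ghost number, and we derive it
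here.

\subsection{Free resolution}

Let $U$ be the complex enveloping algebra of $\sph$, and $\Lambda$ the exterior
algebra of the $c^\alpha$. Write $\QQ=\sum_iu_i\otimes m_i$ with $u_i\in U$ and
$m_i\in\mathop{\rm End}\Lambda$. On $U\otimes\Lambda^*$ define
\be
\delta(u\otimes\lambda)=\sum_iuu_i\otimes m_i^t\lambda\,.
\ee
Then $\delta^2=0$. For any $U$-module $\mathcal F$, the BRST complex
$\mathcal F\otimes\Lambda$ is ${\rm Hom}_U(U\otimes\Lambda^*,\mathcal F)$.

Give weight $3$ to $\spp$ and weight $1$ to $\mathfrak h_M$. Give
$\mathbf b,\mathbf c,b,c$ the weights $3,-3,1,-1$. This defines an increasing
filtration of $U\otimes\Lambda^*$ that is bounded below, and $\mathop{\rm gr}U$
is the polynomial ring on $\sph$. Let $J_\alpha$ be the first term of $P_\alpha$
in (\ref{P}). Then $c^\alpha J_\alpha$ has weight zero, and the rest of
$c^\alpha P_\alpha$ has negative weight. The terms (\ref{shapes}) have weights
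$-3,-3,-5,-2,-4,-5,-7$.

Therefore $\mathop{\rm gr}\delta$ is the Koszul differential of the independent
variables $J_\alpha$. Its homology is $\CC[J_A]$, in degree zero. It follows that
$\delta$ is a free resolution of
\be
N=U\big/\textstyle\sum_\alpha UP_\alpha\,,
\ee
and that the monomials in the $J_A$ form a basis of $N$.

Consider the Fock module generated by a vacuum with $J^A|0\rangle=0$, in which
(\ref{osc}) holds with $\nu$ replaced by $-\nu$. All $P_\alpha$ annihilate
$|0\rangle$, and this module has the same basis, so it is $N$. Its full dual is
$V$, via $\ell\mapsto\ell(e^{y^AJ_A}|0\rangle)$.

\subsection{Flat connection}

Another free resolution of $N$ is the Chevalley--Eilenberg resolution
$U\otimes\bigwedge\sph\otimes N$. Applying
${\rm Hom}_U(\,\cdot\,,C^\infty(\GG_k))$ to it gives the complex
$\Omega(\GG_k,V)$ of smooth $V$-valued forms, with differential
\be\label{D}
D=d+\rho(x^{-1}dx)\,,\qquad x\in\GG_k\,.
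\ee
Two free resolutions are homotopy equivalent. Each component of the induced maps
and homotopies is a finite sum of left-invariant differential operators. Hence
\be\label{QD}
H^p(\QQ,\GG_k)\cong H^p\big(\Omega(\GG_k,V),D\big)
\ee
as topological vector spaces with left $\GG_k$-action. In degree zero, a flat
section $F$ corresponds to $f=F|_{y=0}$.

For $\eta\in\sph$, let $\hat\eta$ be the pointwise operator
$\rho(\Ad_{x^{-1}}\eta)$. These operators represent $\sph$ and commute with $D$.
Let $\iota_\eta$ be contraction with the right-invariant vector field of $\eta$.
Cartan's formula gives
\be\label{cartan}
D\iota_\eta+\iota_\eta D=\hat\eta-L_\eta\,.
\ee
The annihilator of $V$ in $U$ is a two-sided ideal, and so it is
$\Ad$-invariant. By (\ref{cartan}), \emph{any element of $U$ that annihilates $V$
also annihilates the cohomology, under the left action.}

\section{Cohomology along the metaplectic group}\label{meta}

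In this section and the next, $k=2$ and $M\geq2$. Let $D_G$ be the restriction of
(\ref{D}) to $G$, and let $\HH^p$ be the cohomology of $(\Omega(G,V),D_G)$. The
operators $\hat\eta$ make $\HH^p$ an oscillator module. By (\ref{cartan}) on $G$,
we have $\hat\eta=L_\eta$ on $\HH^p$ for $\eta\in\spp$. We show that $\HH^p$ is
Hausdorff and that, as a topological oscillator module,
\be\label{HG}
\HH^p\cong\Sch_+\otimes W_+^p\ \oplus\ \Sch_-\otimes W_-^p\,,
\ee
\be\label{W}
\sum_pt^p\dim W^p_\pm=(1+t^{M-1})\prod_{j=1}^{M-1}(1+t^{2j-1})\,.
\ee

\subsection{$\sigma_-$ reduction}\label{sigma}

Let $V_n\subset V$ consist of the series with no terms of degree less than $n$,
so that $V_n=V$ for $n\leq0$. The Lie algebra of $B_0$ preserves every $V_n$, so
its action integrates to $B_0$. Write $g=\kappa s$ with $\kappa\in K$ and
$s\in B_0$. Then
\be\label{gauge}
\rho(s)\,D_G\,\rho(s)^{-1}=d+\rho(\kappa^{-1}d\kappa)\,.
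\ee
Let $\mathcal B\subset\Omega(G,V)$ be the subcomplex of $B_0$-basic forms, that
is, horizontal and equivariant ones. Restriction identifies it with
$\Omega(K,V)$. By (\ref{gauge}) and the Poincar\'e lemma along $B_0$, its
cohomology is $\HH^*$. It is invariant under left translations by all of $G$.

Let $\Phi^n\subset\mathcal B$ consist, in each degree $p$, of the forms with
values in $V_{n-2p}$. This is a $G$-invariant subcomplex. Let $\theta^{AB}$ be
the coefficient of $J_{AB}$ in $\kappa^{-1}d\kappa$. The $\theta^{AB}$ with
$A\leq B$ are part of a coframe on $K$. The differential on $\Phi^n/\Phi^{n+1}$
is the pointwise operator
\be
\sigma_-=-\nu^{-1}\theta^{AB}\p_A\p_B
\ee
of unfolded dynamics \cite{SV,V1}.

The operator $\sigma_-$ is dual to the Koszul differential of the quadrics
$J_AJ_B$ in $\CC[J_A]$. That Koszul homology is finitely generated and is
annihilated by all the quadrics, so it is finite-dimensional. (It is listed in
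\cite{GV3}.) Thus $\Phi^n/\Phi^{n+1}$ is exact for all $n\geq n_0$, for some
$n_0$. Solving order by order in $y$, we see that $\Phi^{n_0}$ is exact.

Restriction to $K$ followed by truncation therefore gives a continuous,
$G$-equivariant bijection $\HH^p\to H^p(\mathcal B/\Phi^{n_0})$. Each term of
$\mathcal B/\Phi^{n_0}$ is smoothly induced from a finite-dimensional
$B_0$-module. By (I), the cohomology of this complex consists of CW modules.
Hence $\HH^p$ is Hausdorff, and by the open mapping theorem it is a CW module.

\subsection{Fock modules}

Since $L_g\hat\eta L_g^{-1}=\widehat{\Ad_g\eta}$, the $K$-finite vectors of
$\HH^p$ form an oscillator submodule $\HH^p_K$. Let $w$ be a highest weight
vector for $K$ in it, so that
\be
a^\dagger_Aa_Aw=m_Aw\quad(\mbox{no sum})\,,\qquad
a^\dagger_Aa_Bw=0\quad(A<B)\,.
\ee
Applying $a_B^\dagger a_A$ to the second equation gives $(m_A+1)m_B=0$ for $A<B$.
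The differences $m_A-m_B$ with $A<B$ are nonnegative integers. Hence
\be
m=(n,0,\dots,0)\qquad\mbox{or}\qquad m=(-1,\dots,-1,-1-n)\,,\qquad n=0,1,\dots\,.
\ee

So the eigenvalues of $\sum_Aa^\dagger_Aa_A$ on $\HH^p_K$ are integers that are
either $\geq0$ or $\leq-M$. The oscillators change the eigenvalue by one. As
$M\geq2$, the two ranges define complementary submodules. The $a_A$ are locally
nilpotent on the first and the $a^\dagger_A$ on the second. By the algebraic
Stone--von Neumann theorem, such a module is the tensor product of a Fock module
with its space of vacua. Thus
\be
\HH^p_K=F_+\otimes W^p_+\ \oplus\ F_-\otimes W^p_-\,,
\ee
where $W^p_\pm$ is the $\chi^{\pm1}$-isotypic subspace of $\HH^p$, which is
finite-dimensional. By (I), this identification extends to a topological
isomorphism (\ref{HG}). It commutes with all $\hat\eta$ by continuity.

\subsection{Multiplicities}\label{mult}

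Projection to a $K$-type commutes with $D_G$. The $\chi^{\pm1}$-isotypic forms on
$K$ are $\chi^{\mp1}$ times left-invariant forms. Therefore $W^p_\pm$ is the Lie
algebra cohomology $H^p(\gl_M,V)$, where the matrix units act by
$E_{AB}=a^\dagger_Aa_B$ for $W_+$ and by $E_{AB}=a_Ba^\dagger_A$ for $W_-$. This
is the usual formula for the $K$-types of a derived Zuckerman functor \cite{BW}.
See \cite{LMT} for related computations with lowest weight modules.

The substitution $y\to iy$ sends $a\to-ia^\dagger$ and $a^\dagger\to-ia$. It
exchanges the two actions up to the automorphism $E_{AB}\to-E_{BA}$. Hence
$W_-^p\cong W_+^p$, and it suffices to consider
\[
E_{AB}=a^\dagger_Aa_B=-\frac1{2i\nu}(\p_A-i\nu y^A)(\p_B+i\nu y^B)\,.
\]
Extracting the factor $e^{-i\nu y^2/2}$ and rescaling $y$ by a complex constant,
we bring this to the form
\be\label{E}
E_{AB}=(y^A+\p_A)\p_B\,.
\ee

\paragraph{The centre of $\gl_M$.}
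Let $\mathcal Y_l$ be the space of harmonic polynomials of degree $l$, so that
$V=\prod_l\mathcal Y_l\otimes\CC[[y^2]]$. The central element $E=\sum_AE_{AA}$
acts by
\[
E\big(q\,(y^2)^j\big)=(l+2j)\,q\,(y^2)^j+2j(2j+2l+M-2)\,q\,(y^2)^{j-1},\qquad
q\in\mathcal Y_l\,.
\]
The last coefficient is nonzero for $j\geq1$. So $E$ is surjective, and its
kernel $V^E$ is isomorphic to $\prod_l\mathcal Y_l$ as an $SO(M)$-module. The
complex of $\gl_M=\sll_M\oplus\CC E$ is the cone of $E$ on the complex of
$\sll_M$. Hence $W^p_+=H^p(\sll_M,V^E)$.

\paragraph{Passage to the sphere.}
Regard $C^\infty(S^{M-1})$ as the space of functions $\varphi(x)$ on
$\R^M\setminus0$ that are homogeneous of degree zero. The algebra $\gl_M$ acts on
it by $x^A\p/\p x^B$. Let
\be\label{conv}
(\mathcal I\varphi)(y)=\int d^Mx\;\varphi(x)\,e^{-(x-y)^2/2}\,.
\ee
This function is entire, and we identify it with its Taylor series. The map
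$\mathcal I$ takes $x^A$ to $y^A+\p_A$ and $\p/\p x^B$ to $\p_B$. By (\ref{E}),
it is a $\gl_M$-map into $V^E$. It is injective, because the Fourier transform of
a Gaussian has no zeros. Both spaces contain each $\mathcal Y_l$ once, so
$\mathcal I$ is bijective on each $SO(M)$-isotypic component.

For either module, the $\sll_M$ cohomology is computed by the $SO(M)$-invariant
cochains. Indeed, the Casimir operator of $SO(M)$ on cochains is homotopic to
zero by Cartan's formula, and by (III) it is invertible on the complement of the
invariants. Invariant cochains take values in finitely many isotypic components.
Therefore
\be\label{sphere}
W^p_+\cong H^p\big(\sll_M,C^\infty(S^{M-1})\big)\,.
\ee

\paragraph{Cohomology on the sphere.}
The action of $\sll_M(\R)$ on the sphere is transitive. Evaluation of forms on
its vector fields therefore embeds $\Omega(S^{M-1})$ as a subcomplex of the
cochain algebra in (\ref{sphere}). Filter this algebra by the ideals generated by
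the $\Omega^n(S^{M-1})$. The graded pieces are $n$-forms with values in
$\bigwedge\mathfrak q_x^*$, where
$\mathfrak q_x\cong\gl_{M-1}\ltimes\R^{M-1}$ is the stabilizer of the point $x$.
Their differential is the pointwise Chevalley--Eilenberg differential of
$\mathfrak q_x$ with trivial coefficients.

The centre of $\gl_{M-1}$ acts on $\R^{M-1}$ with a single nonzero weight, and
only cochains of weight zero contribute to cohomology. So
$H^*(\mathfrak q_x)=H^*(\gl_{M-1})$. The latter is the exterior algebra on
$\mathop{\rm tr}\vartheta^{2j-1}$, $j=1,\dots,M-1$, where $\vartheta$ is the
Maurer--Cartan form of $\gl_{M-1}$.

These generators extend to global cocycles. With $\theta$ the Maurer--Cartan form
of $\sll_M$, set
\be
\alpha_1=\frac{\theta_{AB}\,x^Ax^B}{x^2}\,,\qquad
\alpha_j=\mathop{\rm tr}\theta^{2j-1}\quad(2\leq j\leq M-1)\,.
\ee
The cochain $\alpha_1$ is closed, since it is the coboundary of $\log|x|$ in the
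larger module $C^\infty(\R^M\setminus0)$. The other $\alpha_j$ are the standard
cocycles. On $\gl_{M-1}\subset\mathfrak q_x$ one has
$\theta=\mathop{\rm diag}(-\mathop{\rm tr}\vartheta,\vartheta)$. There
$\alpha_1=-\mathop{\rm tr}\vartheta$ and
$\alpha_j=\mathop{\rm tr}\vartheta^{2j-1}$ for $j\geq2$.

Multiplication is thus a chain map from
$\Omega(S^{M-1})\otimes\bigwedge[\alpha_1,\dots,\alpha_{M-1}]$ to the cochain
algebra, and it is a quasi-isomorphism on each graded piece. The filtration is
finite, so
\be
W^*_\pm\cong H^*(S^{M-1})\otimes\textstyle\bigwedge[\alpha_1,\dots,\alpha_{M-1}]\,.
\ee
This proves (\ref{W}).

\section{Cohomology along the Heisenberg group}\label{heis}

Write a point of $\GG$ as $hg$. Then $\Omega(\GG,V)$ is a double complex with
\be
D=D_G+D_H\,,\qquad D_H=d_H+\rho\big(\Ad_{g^{-1}}(h^{-1}dh)\big)\,.
\ee
Since $\HH^p$ is Hausdorff, (II) shows that the cohomology of $D_G$ is
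$\Omega(H_M,\HH^p)$. By (\ref{HG}), it remains to study the complex
$\Omega(H_M,\Sch_\pm)$ with differential $d+h^{-1}dh$, where $\mathfrak h_M$ acts
by (\ref{Spm}). We show that \emph{this complex is exact in positive degrees, and
evaluation at $h=1$ maps its flat sections bijectively onto $\TT_\pm$.}

For real $\zeta_\pm$, conjugation by $\pi_\pm(h)$ turns the differential into
$d$, and the claim is the Poincar\'e lemma. For nonreal $\zeta_\pm$ we need to
solve a $\bar\p$ equation.

\subsection{$\bar\p$ equation}

Let $\mu(z)$ be either $1+|\Re z|$ or $e^{|\Re z|}$. In both cases
$\mu(z+z')\leq\mu(z)\mu(z')$. Let $\mathcal P_\mu$ be the space of smooth
functions on $\CC$ for which all the seminorms
\[
\|f\|_n=\sup_{|\Im z|\leq n,\ i+j\leq n}\mu(z)^n\,|\p^i\bar\p^jf(z)|
\]
are finite. Then $\bar\p$ is surjective on $\mathcal P_\mu$.

The proof is of Mittag-Leffler type. By a partition of unity in $\Im z$, write
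$f=\sum_{n\in\mathbb Z}f_n$ with $f_n$ supported in $|\Im z-n|\leq1$. For every
real $t$,
\be
\mathcal E_t(z)=\frac{e^{-z^2+itz}}{\pi z}
\ee
is a fundamental solution of $\bar\p$. On each horizontal strip it is integrable
against every power of $\mu$. So $\mathcal E_t*f_n$ lies in $\mathcal P_\mu$, and
$\bar\p(\mathcal E_t*f_n)=f_n$.

Let $|n|\geq3$, and let $t$ have the sign opposite to that of $n$. If
$|\Im z|\leq|n|-2$ and $z'$ is in the support of $f_n$, then
$|e^{it(z-z')}|\leq e^{-|t|}$. We can therefore choose $t_n$ with
$\|\mathcal E_{t_n}*f_n\|_{|n|-2}\leq2^{-|n|}$. Set $t_n=0$ for $|n|\leq2$. The
series $\sum_n\mathcal E_{t_n}*f_n$ converges in $\mathcal P_\mu$ to a preimage
of $f$.

\subsection{Flat sections}

Let $\zeta=\zeta_\pm\notin\R$. In the coordinates
$h=e^{uJ}e^{v^AJ_A}e^{w_AJ^A}$ one has
\[
h^{-1}dh=du\,J+dv^A(J_A+w_AJ)+dw_AJ^A\,.
\]
Since $-\nu=\pm i\zeta^2$, our complex is the Koszul complex of the commuting
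operators
\be\label{kos}
\frac\p{\p u}-\nu\,,\qquad \frac\p{\p w_A}\mp\zeta\frac\p{\p\xi_A}\,,\qquad
\frac\p{\p v^A}+i\zeta(\xi_A\pm\zeta w_A)\,.
\ee
The first operator is surjective, with kernel spanned by $e^{\nu u}$. The others
form a tensor product of $M$ identical complexes. By (II), it suffices to prove
exactness for one value of $A$.

Use $z=\xi\pm\zeta w$ as a complex coordinate on the $(\xi,w)$ plane. Smooth
functions of $w$ with values in $\Sch(\R)$ then form the space $\mathcal P_\mu$
with $\mu=1+|\Re z|$. The second operator in (\ref{kos}) is a nonzero multiple of
$\bar\p$. It is therefore surjective, and by (II) it remains so with the
parameter $v$. Its kernel consists of entire functions of $z$ that decrease
rapidly on every horizontal strip.

By shifting contours, the Fourier transform $\int dz\,e^{-ipz}$ identifies this
kernel with the smooth functions of $p$ whose derivatives of all orders decrease
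faster than any exponential. The third operator becomes $\p/\p v-\zeta\,\p/\p p$.
In the complex coordinate $z'=p+\zeta v$ this is again a nonzero multiple of
$\bar\p$, now on $\mathcal P_\mu$ with $\mu=e^{|\Re z'|}$. It is surjective,
which proves exactness.

The same two substitutions in $M$ variables identify the flat sections with the
functions in $\Sigma$ of the variables $p^A+\zeta v^A$. The value of a flat
section at $h=1$ is the inverse Fourier transform of this function on real $p$.
Since $\Sigma$ is Fourier invariant, the claim follows.

\subsection{Result for the metaplectic cover}

The spectral sequence of the double complex is now concentrated in degree zero
along $H_M$. Hence restriction to $G$ is a continuous injection
$H^p(\Omega(\GG,V))\to\HH^p$, with image
\be\label{image}
\TT_+\otimes W^p_+\ \oplus\ \TT_-\otimes W^p_-\,.
\ee
In particular $H^p(\Omega(\GG,V))$ is Hausdorff, hence Fr\'echet. By the closed
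graph theorem, its bijection with (\ref{image}) is a homeomorphism. Restriction
commutes with the $\hat\eta$, which give the left action by (\ref{cartan}). With
(\ref{QD}) and (\ref{W}), this proves (\ref{res}) and (\ref{betti}) for $k=2$.

To obtain (\ref{pen}), let $I_\pm\phi\in V$ be the formal expansion in $y$ of
$\int d^M\xi\,\phi(\xi)\,e^{-i\zeta_\pm y^A\xi_A}$. Then $I_\pm:\Sch_\pm\to V$
is a continuous map of oscillator modules. So is the map $\Sch_\pm\to\HH^0$ that
sends $\phi$ to the flat section $I_\pm\pi_\pm(g^{-1})\phi$. It takes the
Gaussian to a nonzero vacuum. As $\dim W^0_\pm=1$, these two maps realize
(\ref{HG}) in degree zero. The flat sections along $H_M$ are
$\pi_\pm(h^{-1})\phi_\pm$ with $\phi_\pm\in\TT_\pm$. Setting $y=0$ gives
(\ref{pen}).

\section{Higher rank and other covers}\label{covers}

\subsection{Rank $r$}\label{rank}

The group $SpH_r$ contains $r$ copies of $H_M$, with nonzero parameters
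$\nu_1,\dots,\nu_r$. In the operator $\QQ_r$ of \cite{GV1}, the last two families
of (\ref{P}) are repeated for each copy. The first and third become
$J^A{}_B+\frac r2\delta^A_B$ and $J_{AB}-\sum_j\nu_j^{-1}J_{jA}J_{jB}$. The other
terms again have the shapes (\ref{shapes}). Section \ref{unfold} therefore applies
unchanged, with $V$ replaced by the series in $y_1^A,\dots,y_r^A$. On this module
\be
e_{AB}=E_{AB}+\tfrac r2\delta_{AB}\,,\qquad E_{AB}=\sum_ja^\dagger_{jA}a_{jB}\,.
\ee

\medskip\noindent
\emph{The operator $\QQ_r$ is acyclic on $C^\infty(SpH_r(2M|\R))$ if and only if
$r$ is odd and $r<M$. In that case it is also acyclic on holomorphic functions on
$SpH_r(2M|\CC)$.}
\medskip

Let $Z=\det\big(E_{AB}+(M-A)\delta_{AB}\big)$ be the Capelli element, built from
$E_{AB}=e_{AB}-\frac r2\delta_{AB}$. It is central in $U(\gl_M)$. By the Capelli
identity, $\rho(Z)$ is a sum of products of $M\times M$ minors of the matrices
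$a^\dagger_{jA}$ and $a_{jA}$ \cite{HU}. So $\rho(Z)=0$ for $r<M$, and $L_Z$
annihilates the cohomology.

On a left $U(M)$-type with highest weight $l\in\mathbb Z^M$, the eigenvalue of
$L_Z$ is $\prod_A(l_A-\frac r2+M-A)$. For odd $r$ its modulus is at least
$2^{-M}$. By (III), $L_Z$ is then an automorphism of the complex. For odd $r<M$
the cohomology therefore vanishes. The same argument works with holomorphic forms
on the complex group. Taking $r=1$ proves (\ref{res}) for $k=1$.

For the converse, suppose that $\psi(y)\neq0$ is an entire function on which
$\mathfrak u(M)$ acts through a character $\chi'$ of $U(M)$. The group
$B_0\ltimes H_M^r$ acts on entire functions by affine substitutions and
multiplication by exponentials of quadratic polynomials. As in (\ref{gauge}), the
formula
\[
F(\kappa s)=\chi'(\kappa)^{-1}\rho(s)^{-1}\psi\,,\qquad
\kappa\in U(M),\quad s\in B_0\ltimes H_M^r\,,
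\]
defines a nonzero flat section on $SpH_r(2M|\R)$.

To find $\psi$, bring each copy to the form (\ref{E}), which preserves entire
functions. For even $r$ take $\psi=1$, with $\chi'=\det^{r/2}$. For $r\geq M$
take the Gaussian convolution (\ref{conv}) of $\varphi(x)=\det(xx^t)^{r/4}$,
where $x$ is a real $M\times r$ matrix. This $\varphi$ is nonzero, continuous and
polynomially bounded, and $\varphi(gx)=|\det g|^{r/2}\varphi(x)$. Hence
$E_{AB}\psi=\frac r2\delta_{AB}\psi$, and $\chi'=\det^r$.

\subsection{Other covers}

Return to $r=1$ and $M\geq2$. The kernel of $G_k\to Sp(2M|\R)$ is generated by
$\tau=\exp(2\pi ie_{11})=\exp(2\pi ie_{22})$. We first show that $\tau^2$ acts
trivially on the cohomology for every $k$.

Consider the left action of the subgroup $SU(2)\subset G_k$ on the first two
indices. Let $\omega$ be the operator on $\Omega(\GG_k,V)$ that equals $2j+1$ on
the spin $j$ component. Then $\omega^2$ is the left action of
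\[
(e_{11}-e_{22})^2+2(e_{12}e_{21}+e_{21}e_{12})+1\,.
\]
Substituting $e_{AB}=a_A^\dagger a_B+\frac12\delta_{AB}$ shows that on $V$ this
element equals $e^2$, where $e=e_{11}+e_{22}$. So $L_e^2-\omega^2$ annihilates
the cohomology.

Let $T_s=L_{\exp(ise)}$. It commutes with $\omega$, and $L_e^2T_s=-T_s''$. Two
integrations by parts give
\be
(L_e^2-\omega^2)\int_0^{2\pi}ds\;\frac{\sin s\omega}{\omega}\,T_s=T_{2\pi}-1
=L_{\tau^2}-1\,.
\ee
By (III), the integral is a continuous operator that commutes with $D$. Thus
$L_{\tau^2}=1$ on cohomology.

For finite $k$, averaging over the powers of $\tau^2$ shows that $\GG_k$ has the
same cohomology as $\GG_k/\langle\tau^2\rangle$. This quotient is $\GG_1$ for odd
$k$ and $\GG_2$ for even $k$, and both cases have been settled.

For $k=\infty$, a partition of unity shows that the sequence
\[
0\longrightarrow\Omega(\GG,V)\longrightarrow\Omega(\GG_\infty,V)
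\xrightarrow{\;L_{\tau^2}-1\;}\Omega(\GG_\infty,V)\longrightarrow0
\]
is exact. Write $H^p$ and $H^p_\infty$ for the cohomology on $\GG$ and
$\GG_\infty$. The long exact sequence breaks into sequences of continuous maps
\be\label{wang}
0\longrightarrow H^{p-1}_\infty\longrightarrow H^p\longrightarrow H^p_\infty
\longrightarrow0\,.
\ee
In particular, each $H^p_\infty$ is Hausdorff.

Choose a smooth function $\lambda$ on $G_\infty$ with
$L_{\tau^2}\lambda=\lambda+1$. A cocycle $F$ on $\GG$ equals
$(L_{\tau^2}-1)(\lambda F)$. So the composite $H^p\to H^p_\infty\to H^{p+1}$ is
multiplication by $d\lambda$, which is a closed one-form on $G$. By (\ref{wang}),
the complex $(H^*,d\lambda\wedge)$ is exact, and
$H^p_\infty=H^p/(d\lambda\wedge H^{p-1})$.

Multiplication by $d\lambda$ also acts continuously on $\HH^*$, where it commutes
with the $\hat\eta$. In (\ref{HG}) and (\ref{image}) it therefore acts only on
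the factors $W_\pm^*$, and it makes them exact complexes. The Poincar\'e
polynomial of each cokernel is then (\ref{W}) divided by $1+t$. In degree zero,
(\ref{wang}) says that every solution on $\GG_\infty$ comes from $\GG$. This
completes the proof of the main result.

\section{Sheaf cohomology and twistors}\label{twist}

\subsection{Sheaves of massless fields}

A link between $\sigma_-$ cohomology and the sheaf cohomology of twistor theory
was anticipated in \cite{GV1}. The method above gives the cohomology of the
solution sheaves on the two spaces (\ref{MC}).

The action on $V$ integrates to $P_0H^-$. Thus $V$ defines bundles on $\mathbf M$
and $\mathbf C$ with flat connection $D$. Let $\mathrm{Sol}$ denote the sheaf of
flat sections on either space. On the big cell of $\mathbf C$,
\be
D=d+\frac1{2\nu}\,dX^{AB}\p_A\p_B+dY^A\p_A\,,
\ee
and flat sections are the Taylor series in $y$ of $C(Y-y|X)$, where $C$ is a
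smooth solution of (\ref{unf}). On $\mathbf M$ the last term is absent. Flat
sections are then solutions of (\ref{unf}) that are formal in $Y$. These are
equivalent to the on-shell massless fields $C(0|X)$ and $\p_AC(0|X)$ \cite{V1}.

\medskip\noindent
\emph{For $M\geq2$ and all $p$,}
\begin{align}
H^p(\mathbf M,\mathrm{Sol})&\cong(\Sch_+\oplus\Sch_-)\otimes
H^p\big(U(M-1)/SO(M-1)\big)\,,\label{shM}\\
H^p(\mathbf C,\mathrm{Sol})&\cong(\TT_+\oplus\TT_-)\otimes
H^p\big(U(M-1)/SO(M-1)\big)\,.\label{shC}
\end{align}

Let $\mathcal U$ be a convex open subset of the big cell. Let $R$ be the
polynomial ring in the $J_{AB}$ for $\mathbf M$, or in the $J_{AB}$ and $J_A$ for
$\mathbf C$. It acts on $C^\infty(\mathcal U)$ by operators with constant
coefficients. The complex of forms on $\mathcal U$ computes
${\rm Ext}_R(N,C^\infty(\mathcal U))$. By the Ehrenpreis--Malgrange--Palamodov
theorem, $C^\infty(\mathcal U)$ is an injective $R$-module \cite{Pal}, so this
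vanishes in positive degrees. By homogeneity, $D$ is a fine resolution of
$\mathrm{Sol}$ everywhere, and global forms compute the sheaf cohomology.

Forms on $\mathbf M$ are $P_0$-basic forms on $G$, and these are preserved by
$\hat\eta$, $L_g$ and $\iota_\eta$. Section \ref{meta} applies with this complex
in the role of $\mathcal B$. The only change is that all cochains in Subsection
\ref{mult} are taken relative to $SO(M)$. So (\ref{sphere}) is replaced by
$H^p(\sll_M,SO(M);C^\infty(S^{M-1}))$.

Since $\sll_M/\mathfrak{so}_M=\mathfrak q_x/\mathfrak{so}_{M-1}$, evaluation at
$x$ identifies this relative complex with that of the pair
$(\mathfrak q_x,SO(M-1))$ with trivial coefficients. The weight argument of
Subsection \ref{mult} reduces $\mathfrak q_x$ to $\gl_{M-1}$. Finally,
$H^p(\gl_{M-1},SO(M-1))$ is the cohomology of invariant forms on
$U(M-1)/SO(M-1)$, which is its de Rham cohomology. This proves (\ref{shM}).

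The map $H_M\times\mathbf M=\GG/P_0\to\mathbf C$ is an affine bundle. By the
fibrewise Poincar\'e lemma, pullback along it preserves the cohomology of $D$.
The double complex argument of Section \ref{heis} then gives (\ref{shC}).

The manifold $U(M-1)/SO(M-1)$ has a twistor meaning. It is the set of oriented
Lagrangian planes containing a given nonzero twistor in $\R^{2M}$, that is, a
generalized light ray. For $M=4$, the groups (\ref{shM}) and (\ref{shC}) are
nonzero exactly for $p=0,1,5,6$. The case $p=0$ of (\ref{shM}) agrees with the
known occurrence of oscillator representations in degenerate principal series
\cite{KV,KR}.

\subsection{Initial data}

For polynomial dependence on $Y$, solutions of (\ref{unf}) correspond bijectively
to their initial values $C(Y|0)$. This is the basis of the twistor description in
\cite{GV1}. For global smooth solutions the situation is as follows.

\medskip\noindent
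\emph{Let $M\geq2$ and $\nu=-i\hbar$. Every $\psi\in C^\infty(\R^M)$ is the
initial value $C(Y|0)$ of a smooth solution of $\QQ f=0$ on $\GG$. This solution
is never unique.}
\medskip

Let $\Sigma_i$ be the space of entire functions $q$ with $q(i\,\cdot)\in\Sigma$.
By (\ref{cell}), global solutions correspond bijectively to pairs in
$\Sch\oplus\Sigma_i$, and the initial value is the sum of the pair on $\R^M$. The
function $q=e^{-(Y^2)^2}$ lies in both spaces. So $(q,-q)$ gives a nonzero
solution with zero initial value.

It remains to show that $C^\infty(\R^M)=\Sch+\Sigma_i$. We use an approximation
of Carleman type. Write $\psi=\sum_{n\geq0}\psi_n$, with $\psi_n$ smooth and
supported in $n-1\leq|x|\leq n+1$. For $t\geq1$ set
\be
q_{n,t}(z)=\Big(\frac t\pi\Big)^{M/2}\int d^Mx\,\sqrt{1+4x^2}\;\psi_n(x)\,
e^{-t\Psi},\qquad \Psi=(z-x)^2+(z^2-x^2)^2 .
\ee
Let $z=u+iv$. For bounded $u$ and $x$, the real part of $\Psi$ grows like
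$|v|^4$. Hence $q_{n,t}\in\Sigma_i$.

For real $z$, substitute $x=z+s/\sqrt t$. Then
$t\Psi=s^2+(2z\cdot s+s^2/\sqrt t)^2$. Since
\[
\pi^{-M/2}\int d^Ms\;e^{-s^2-4(z\cdot s)^2}=(1+4z^2)^{-1/2},
\]
we have $q_{n,t}\to\psi_n$ pointwise as $t\to\infty$. Each $z$-derivative of the
integrand is bounded by $e^{-s^2}$ times a polynomial in $|s|$, uniformly in $t$.
On its support, $|z|\leq n+1+|s|$. So for fixed $n$ the family $q_{n,t}$ is
bounded in $\Sch$, hence relatively compact, and it converges to $\psi_n$ in
$\Sch$.

If $|x|\geq2$ and $|u|\leq|x|/2$, then
\[
\Re\Psi\;\geq\;\tfrac14|x|^2-|v|^2+\big(|v|^2+|x|^2-|u|^2\big)^2-4|u|^2|v|^2
\;\geq\;1+|v|^4 .
\]
For $n\geq3$ we can therefore choose $t_n$ so large that
$e^{n|v|}|q_{n,t_n}|\leq2^{-n}$ on the tube $|u|\leq(n-1)/2$. We can also arrange
that the first $n$ Schwartz seminorms of $\psi_n-q_{n,t_n}$ are at most $2^{-n}$.
Set $t_n=1$ for $n\leq2$. Then $\sum_nq_{n,t_n}$ converges in $\Sigma_i$, and
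$\sum_n(\psi_n-q_{n,t_n})$ converges in $\Sch$. Their sum is $\psi$.

\section{Conclusions}

We have determined the smooth cohomology of the rank one BRST operator on every
connected cover of $SpH(2M|\R)$, for all $M\geq2$ and all $\nu\neq0$. The
operator has global solutions only on covers of the metaplectic one. There,
smoothness alone fixes the class of plane-wave amplitudes. At the physical value
of $\nu$ these are Schwartz functions for one sign of the frequency and functions
in $\Sigma$ for the other. The higher cohomology of the solution sheaf reproduces
that of a generalized light ray. The condition $M\geq2$ cannot be dropped, since
for $M=1$ Subsection \ref{rank} gives solutions on $SpH(2|\R)$ itself.

For rank $r\geq2$ we have obtained only the reduction (\ref{QD}) and the
criterion for acyclicity. The full computation remains open. The $\sigma_-$
cohomology is then infinite-dimensional \cite{GV3}, so the truncation of
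Subsection \ref{sigma} would have to be made separately for each $O(r)$-type. The
case $r=2$ is of particular interest because of its relation to conserved
higher-spin charges \cite{GV2}.

\end{document}
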